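# A short proof of the Andrist–Wold theorem on free dense subgroups of holomorphic automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Stein manifold with the density property, and let $G$ be the identity component of $\operatorname{Aut}(X)$. Andrist and Wold proved that every generalized translation $\tau\in G$ is one of two generators of a free dense subgroup of $G$. We give a short proof with no inductive construction. By Baire's theorem, a generic $F\in G$ has a dense orbit under conjugation by $\tau$. For every such $F$, the group $\langle\tau,F\rangle$ is automatically free. The proof starts from the definition of the density property and does not assume the Andersén–Lempert theorem.

## 1. Introduction

Throughout, $X$ is a connected Stein manifold of positive dimension, and all vector fields are holomorphic. A vector field is *complete* if its flow exists for all complex times. The manifold $X$ has the *density property* [V1] if the Lie algebra generated by the complete fields is dense in the space of all vector fields on $X$.

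An automorphism $\tau$ of $X$ is a *generalized translation* if, for every $\mathcal O(X)$-convex compact set $L$, there is $m\ge1$ such that

$$L\cap\tau^m(L)=\emptyset\quad\text{and}\quad L\cup\tau^m(L)\text{ is }\mathcal O(X)\text{-convex}.\tag{1}$$

Spaces of maps and of vector fields carry the compact-open topology. Let $G$ be the connected component of the identity in $\operatorname{Aut}(X)$. It is a closed normal subgroup.

**Theorem.** *Let $X$ have the density property, and let $\tau\in\operatorname{Aut}(X)$ be a generalized translation. Put $C(g)=\tau g\tau^{-1}$ and*

$$\mathcal D=\{F\in G:\ \{C^m(F):m\ge1\}\text{ is dense in }G\}.$$

*(a) The set $\mathcal D$ is a dense $G_\delta$ subset of $G$.*

*(b) For every $F\in\mathcal D$, the elements $\tau$ and $F$ freely generate a free group of rank two.*

*In particular, $C$ is hypercyclic on $G$. If $\tau\in G$, then $\langle\tau,F\rangle$ is a free dense subgroup of $G$ for every $F\in\mathcal D$.*

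### Previous work

For $\tau\in G$, the existence of an $F$ with $\langle\tau,F\rangle$ free and dense is the main theorem of Andrist and Wold [AW, Theorem 3.6]. The hypercyclicity of $C$ is their Theorem 3.9. Theirs is the only earlier proof I know.

They obtain $F$ as the limit of an inductively constructed sequence $F_j$. Each step applies the Andersén–Lempert theorem while controlling $F_j$, its inverse, and all earlier approximations. The map $F_j$ is then perturbed to destroy the relations of length at most $j$, and all later errors are restricted so that these relations cannot return. The necessary isotopies come from a statement, quoted from Lind, that $G$ is $\mathcal C^1$-path-connected [AW, Lemma 3.5].

### What is new

1. **Freeness does not have to be arranged.** A relation between $\tau$ and one $F\in\mathcal D$ would hold between $\tau$ and every $g\in G$. Prescribing $g$ at finitely many points rules this out. This removes the perturbations and the estimates on words.
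2. **There is no induction.** One approximation on two disjoint compact sets, followed by Baire's theorem, replaces the sequence $F_j$, its error bounds and its convergence argument.
3. **Path-connectedness of $G$ is not needed.** An open-and-closed argument shows that products of complete flows are dense in $G$. We then work only with vector fields near a fixed compact set, so there is no Runge condition to verify along an isotopy.

The conclusion is also stronger: a generic $F$ works, and so does every hypercyclic element.

The two-set approximation is the geometric idea of [AW], and goes back to Birkhoff. The category argument is Birkhoff's transitivity theorem. Compare [KR] for cyclically dense conjugacy classes in Polish groups, and [Ku] for precomposition with generalized translations. Refuting a relation by following one point through the word is a standard device for permutation groups; see [D] and [HO, §5].

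### Classical tools

Besides Baire's theorem and basic facts about ordinary differential equations, we use the following results. None involves the density property.

* **Oka–Weil** [F, Chapter 2]. The manifold $X$ is exhausted by $\mathcal O(X)$-convex compact sets, and finite sets are $\mathcal O(X)$-convex. A vector field defined near an $\mathcal O(X)$-convex compact set is a uniform limit on that set of global vector fields.
* **Embedding and retraction** [F, Chapters 2–3]. We may regard $X$ as a closed submanifold of some $\mathbb C^N$. There is a holomorphic retraction $\rho$ from a neighbourhood of $X$ onto $X$.
* **Lie's product formula** [F, §4.8]. Write $\exp W$ for the time-one map of $W$. If $W_1,\dots,W_r$ are complete, then
$$\exp(W_1+\dots+W_r)=\lim_{n\to\infty}\big(\exp(W_1/n)\circ\dots\circ\exp(W_r/n)\big)^n,$$
locally uniformly on the open set where the flow of the sum exists for $0\le t\le1$.
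* **Arens' theorem** [A]. The homeomorphisms of a manifold form a topological group in the compact-open topology.

By the last result, $g\mapsto(g,g^{-1})$ maps $\operatorname{Aut}(X)$ homeomorphically onto
$$\{(f,h)\in\mathcal O(X,X)^2: f\circ h=h\circ f=\mathrm{id}\}.$$
This is a closed subset of the separable Fréchet space $\mathcal O(X,\mathbb C^N)^2$. Hence $G$ has a countable base and is completely metrizable.

## 2. Proof of the theorem

From now on $X$ has the density property. Let $H\subset G$ be the group generated by the flows of complete fields. We use three facts about $H$, all proved in Section 3.

**Lemma 1.** *Let $L$ be an $\mathcal O(X)$-convex compact set. Let $V_t$, $0\le t\le1$, be vector fields on a fixed neighbourhood of $L$, piecewise continuous in $t$. Suppose that the trajectories $\varphi_t(x)$ of $V_t$ starting at the points $x$ of a compact set $K$ exist and stay in the interior $L^\circ$ for $0\le t\le1$. Then $\varphi_1$ is a uniform limit on $K$ of elements of $H$.*

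**Lemma 2.** *The group $H$ is dense in $G$.*

**Lemma 3.** *For every $k$, the group $H$ acts transitively on ordered $k$-tuples of distinct points of $X$.*

### Proof of (a)

Let $U,U'\subset G$ be nonempty open sets. We claim that $C^{-m}(U)$ meets $U'$ for some $m\ge1$.

By Lemma 2, pick $a\in U\cap H$ and $b\in U'\cap H$. Choose a compact set $K$ such that all elements of $G$ sufficiently close to $a$ on $K$ lie in $U$, and likewise for $b$ and $U'$.

Running flows one after another exhibits $a$ and $b$ as the time-one maps of piecewise constant families $A_t$ and $B_t$ of complete fields. Choose an $\mathcal O(X)$-convex compact set $L$ whose interior contains the trajectories of both families starting in $K$. Take $m$ as in (1), and put

$$V_t=A_t\ \text{ near }L,\qquad V_t=(\tau^m)_*B_t\ \text{ near }\tau^m(L).$$

Apply Lemma 1 to the compact sets $K\cup\tau^m(K)\subset L\cup\tau^m(L)$. It gives $f_j\in H$ with $f_j\to a$ uniformly on $K$ and $f_j\to\tau^mb\tau^{-m}$ uniformly on $\tau^m(K)$. As $m$ is fixed, $\tau^{-m}f_j\tau^m\to b$ uniformly on $K$. Thus $f_j\in U$ and $C^{-m}(f_j)\in U'$ for large $j$, which proves the claim.

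Let $(U_i)$ be a countable base of nonempty open sets of $G$. Then

$$\mathcal D=\bigcap_i\ \bigcup_{m\ge1}C^{-m}(U_i).$$

Each union is open, and it is dense by the claim. Baire's theorem gives (a). ∎

### Proof of (b)

Let $w$ be a nontrivial reduced word in two letters. The set
$$Z=\{g\in G:w(\tau,g)=\mathrm{id}\}$$
is closed. It is also $C$-invariant, because $w(\tau,C(g))=C(w(\tau,g))$. If $Z$ contained an element of $\mathcal D$, it would therefore be all of $G$. So it suffices to find a single $g\in G$ with $w(\tau,g)\ne\mathrm{id}$.

Write
$$w(\tau,g)=\tau^{n_k}g^{e_k}\cdots\tau^{n_1}g^{e_1}\tau^{n_0},\qquad e_i=\pm1,\quad n_i\in\mathbb Z.$$
Since $w$ is reduced, $e_i=e_{i+1}$ whenever $0<i<k$ and $n_i=0$. The map $\tau$ has no periodic point, since a finite orbit $L$ would violate (1). This settles the case $k=0$.

Let $k\ge1$. Orbits of $\tau$ are countable, so we can choose $x_0,\dots,x_k$ in pairwise distinct orbits. Put $y_i=\tau^{n_i}(x_i)$. We require

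$$g^{e_i}(y_{i-1})=x_i\qquad(1\le i\le k).\tag{2}$$

This says that $g(p_i)=q_i$, where $(p_i,q_i)$ is $(y_{i-1},x_i)$ if $e_i=1$ and $(x_i,y_{i-1})$ if $e_i=-1$.

The only possible coincidences in the list $y_0,x_1,y_1,\dots,y_{k-1},x_k$ are $x_i=y_i$ with $0<i<k$ and $n_i=0$. In that case $e_i=e_{i+1}$, so the point occurs once as a $p$ and once as a $q$. Hence the $p_i$ are distinct, and so are the $q_i$. Lemma 3 gives $g\in H$ satisfying (2). The word $w(\tau,g)$ then acts by

$$x_0\mapsto y_0\mapsto x_1\mapsto y_1\mapsto\dots\mapsto x_k\mapsto y_k,$$

and $y_k\neq x_0$. ∎

## 3. Proofs of the lemmas

Lemma 1 is a form of the Andersén–Lempert theorem [AL, FR, V1], and Lemma 3 is due to Varolin [V2]. We include their proofs to keep the argument self-contained. Both rest on the known observation that brackets can be dropped from the definition of the density property (see [FK, §1]):

$(*)$ *A vector field defined near an $\mathcal O(X)$-convex compact set $L$ is a uniform limit on $L$ of finite sums of complete fields.*

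To see this, let $E$ be the closure of the set of finite sums of complete fields. It is a vector space invariant under $\operatorname{Aut}(X)$. If $V$ is complete and $W\in E$, then
$$[V,W]=\lim_{t\to0}\frac{(\exp tV)^*W-W}{t}\in E.$$
By linearity and continuity of the bracket, $E$ is a Lie algebra. By the density property, it contains every vector field on $X$. Oka–Weil now gives $(*)$.

### Proof of Lemma 1

The trajectories starting in $K$ fill a compact subset of $L^\circ$. By Gronwall's inequality, a sufficiently small uniform change of $V_t$ on $[0,1]\times L$ keeps them in $L^\circ$ and changes $\varphi_1|_K$ arbitrarily little. So we may assume that $V_t$ is piecewise constant in $t$. By $(*)$, we may further assume that each of its finitely many values is a finite sum of complete fields.

Now $\varphi_1$ is, near $K$, a finite composition of maps $\exp(W_1+\dots+W_r)$ with all $W_i$ complete. By the product formula, each factor is a locally uniform limit on its domain of elements of $H$. The same therefore holds for the composition. ∎

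### Proof of Lemma 2

For a compact set $K$, let $S_K$ be the set of $g\in G$ that are uniform limits on $K$ of elements of $H$. We must show that $S_K=G$ for every $K$. Since $S_K$ is closed and nonempty and $G$ is connected, it suffices to show that $S_K$ is open.

*Each $S_K$ is a neighbourhood of the identity.* Choose an $\mathcal O(X)$-convex compact set $L$ with $K\subset L^\circ$, and open sets with $L\subset\Omega'\Subset\Omega\Subset X$. For $g\in G$ near the identity, the holomorphic maps

$$g_t(x)=\rho\big((1-t)x+t\,g(x)\big),\qquad 0\le t\le1,$$

are defined on a fixed neighbourhood of $\overline\Omega$, with $g_0=\mathrm{id}$ and $g_1=g$. By the Cauchy estimates, as $g\to\mathrm{id}$ they tend to the identity in $\mathcal C^1$ near $\overline\Omega$, uniformly in $t$. Thus, for $g$ close enough to the identity and for all $t$:

* $g_t$ is injective on $\Omega$, because embeddings of compact sets are $\mathcal C^1$-stable;
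* $g_t(\partial\Omega)$ misses $\Omega'$, so $g_t(\Omega)\supset\Omega'$ by homotopy invariance of the degree;
* $g_t(K)\subset L^\circ$.

Hence $V_t=(\partial_tg_t)\circ g_t^{-1}$ is a continuous family of vector fields on $\Omega'$. Its trajectory starting at $x\in K$ is $g_t(x)$, which stays in $L^\circ$. Lemma 1 gives $g\in S_K$.

*Each $S_K$ is open.* Let $g\in S_K$, and let $K'$ be a compact neighbourhood of $g(K)$. Composing approximations gives $S_{K'}\,g\subset S_K$. By the previous step, $S_{K'}\,g$ is a neighbourhood of $g$. ∎

### Proof of Lemma 3

The set $Y\subset X^k$ of tuples of distinct points is the complement of a proper analytic subset, so it is connected. Let $p=(p_1,\dots,p_k)\in Y$. By $(*)$ with $L=\{p_1,\dots,p_k\}$, the values of complete fields span a dense subspace of the finite-dimensional space $T_pY=\bigoplus_iT_{p_i}X$. They therefore span all of it.

Choose complete fields $W_1,\dots,W_r$ whose values form a basis of $T_pY$. The map
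$$\mathbb C^r\to Y,\qquad s\mapsto\exp(s_1W_1)\circ\dots\circ\exp(s_rW_r)(p)$$
has invertible differential at $0$. So every $H$-orbit in $Y$ is open. Since $Y$ is connected, there is only one orbit. ∎

**Remark.** Connectedness of $X$ was used only for Lemma 3. If $X$ is disconnected and $\tau\in G$, then $\tau$ preserves every component. Choosing $x_0,\dots,x_k$ in a single component proves the theorem in that case too.
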